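\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\init}{in}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Qab}{\bQ^{\mathrm{ab}}}
\newcommand{\tA}{\widetilde{\mathrm A}}
\newcommand{\tC}{\widetilde{\mathrm C}}
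\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{Tropical cluster varieties of affine types A and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the tropicalizations of the cluster varieties of affine types $\tA$ and $\tC$, taken with respect to all cluster variables, as spaces of infinite phylogenetic trees with a cyclic or dihedral symmetry. The description rests on a realizability criterion that holds for every unpunctured orbifold and contains the known answers in finite types A and C. We also show that an arithmetic dichotomy separates these four families from the other unpunctured orbifolds. Their tropical points lift over the cyclotomic numbers, whereas any other topological type requires every number field as the number of marked points grows.
\end{abstract}

\maketitle

\section*{Introduction}

The best understood tropical objects attached to a cluster algebra record only its positive part. These are the positive tropicalizations of Speyer and Williams~\cite{SW} and the tropical spaces of Fock and Goncharov~\cite{FG}; see~\cite{Bos} for a comparison. The full tropicalization is the set of all weights with a monomial-free initial ideal. It also records every possible cancellation in the relations between cluster variables, which makes it much harder to compute.

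In finite type A it is the space of phylogenetic trees, by a theorem of Speyer and Sturmfels~\cite{SS}. Building on work with Cox~\cite{CM}, Makhlin~\cite{Mak1,Mak2} proved that in finite type C it is the space of \textit{axially symmetric phylogenetic trees} (ASPTs). Our aim is to carry Makhlin's theorem beyond finite type. We are not aware of an earlier description of a full tropicalization with respect to an infinite set of cluster variables.

We work with an unpunctured marked surface $\Sigma$ that may have orbifold points of order two. Its cluster algebra $\cA$, in the sense of~\cite{FT,FST}, has cluster and frozen variables indexed by the set $D$ of arcs and boundary segments. The cluster variety $X=\Spec\cA$ therefore has a tropicalization $\Trop X\subset\bR^D$. Let $\Gamma$ and $\chi$ be the orbifold fundamental group and Euler characteristic of $\Sigma$. There are four families with $\chi\ge0$:
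\begin{center}
\begin{tabular}{l|c|c|c}
$\Sigma$ & $\Gamma$ & $\chi$ & type of $\cA$\\ \hline
disc & $1$ & $1$ & A\\
disc with one orbifold point & $\bZ/2$ & $1/2$ & C\\
annulus & $\bZ$ & $0$ & $\tA$\\
disc with two orbifold points & $\bZ/2*\bZ/2$ & $0$ & $\tC$
\end{tabular}
\end{center}

Let $N$ be the set of marked points of the universal cover. A weighted tree $(T,\ell)$ with leaf set $N$ and an action of $\Gamma$ defines a point $w(T,\ell)\in\bR^D$, whose coordinates are distances between leaves. We call the tree \textit{axial} if every involution fixes a path, and the powers of an element of infinite order fix either nothing, a segment, or a tube around that segment, as made precise in Definition~\ref{def:axial}. A further combinatorial condition singles out the \textit{reduced} axial trees.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
In types A, C, $\tA$ and $\tC$, the map $(T,\ell)\mapsto w(T,\ell)$ is a bijection from the set of reduced axial trees onto $\Trop X$.
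\end{theorem}

In type C the reduced axial trees are the weighted ASPTs, so we recover the description of the set $\Trop X$ in~\cite{Mak1}. Two new difficulties appear in the affine types. First, cancellation can be periodic with any period $m$, because the monodromy can be close to a root of unity. This already happens for the Kronecker quiver, see Example~\ref{ex:kronecker}. Second, self-crossing curves do not give cluster variables, so a point of $\Trop X$ does not determine all distances in the tree.

In place of the Gr\"obner and tropical bases of~\cite{Mak1}, we use equivariant embeddings into a Bruhat--Tits tree. This works for every $\Sigma$, provided that the tree is \textit{tame}: the endpoints of an edge with infinite stabilizer must have virtually cyclic stabilizers. All trees are tame if $\chi\ge0$, and for any $\Sigma$ so are all trees with finite edge stabilizers.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:B}
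Let $\Sigma$ be arbitrary. The distance function of a tame tree lies in the tropicalization taken with respect to all curves if and only if the tree is axial. In particular, every tame axial tree gives a point of $\Trop X$.
\end{theorem}

Passing from valuations on $\SL_2$-representations to actions on trees is the method of Morgan and Shalen~\cite{MSh}. For free actions, Theorem~\ref{thm:B} is a version with leaves of the embedding of outer space into the space of valuations on a character variety, see~\cite{MSh,Man}. Gluing along the fixed lines of elements of finite order is familiar from the work of Herrlich~\cite{Her} and Kato~\cite{Kat} on discrete groups. The groups needed for Theorem~\ref{thm:A} are in general not discrete.

One would like Theorem~\ref{thm:A} to hold for every $\Sigma$, with tame axial trees exhausting $\Trop X$. This is false. Call $w\in\Trop X$ \textit{realizable over} $\Bbbk\subset\bC$ if it is the tropicalization of a point whose coordinates are Hahn series with coefficients in $\Bbbk$. Let $\Qab$ be the field generated by all roots of unity. Every point given by a tame axial tree is realizable over $\Qab$.

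\begin{theorem}[Theorem~\ref{thm:fields}]
If $\chi\ge0$, then every point of $\Trop X$ is realizable over $\Qab$. If $\chi<0$ and $F$ is a number field containing $\mathrm i$, then, after adding sufficiently many marked points, $\Trop X$ has a point that is realizable over $\Bbbk$ if and only if $F$ embeds into $\Bbbk$.
\end{theorem}

The second statement is modeled on MacLane's theorem on matroids~\cite{Mac}.

\subsection*{Further questions}
The following problems are not settled here.
\begin{itemize}
\item We describe $\Trop X$ as a set, partitioned by the combinatorial types of trees. In type C it is also shown in~\cite{Mak1} that the parts are the Gr\"obner cones. What are the initial ideals in the affine types, and is there a simple tropical basis?
\item For $\chi<0$ we do not classify the points that are not given by tame trees. Does Theorem~\ref{thm:B} extend to non-simplicial real trees with virtually cyclic point stabilizers?
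\end{itemize}

\section{Preliminaries: tropicalizations and Bruhat--Tits trees}

By a \textit{valued field} we mean a field $K$ with a non-archimedean absolute value such that $|K^*|=\bR_{>0}$ and the residue field has characteristic zero. If $K$ contains $\bC$, the absolute value is assumed trivial on $\bC$. For $\Bbbk\subset\bC$, let $K_\Bbbk$ be the field of Hahn series $\Bbbk((\eps^\bR))$, with $|\eps^s|=e^{-s}$.

Let $E$ be a countable set and $I\subset\bC[x_\alpha]_{\alpha\in E}$ an ideal. For $w\in\bR^E$, the initial form $\init_wf$ is the sum of the terms of $f$ of largest $w$-weight. We write $\Trop I$ for the set of $w$ such that no $f\in I$ has a monomial initial form. Equivalently, $\init_wI$ is monomial-free. This set is denoted by $|\Trop I|$ in~\cite{Mak1}.

\begin{lemma}\label{lem:fund}
A point $w$ lies in $\Trop I$ if and only if $I$ has a zero $(x_\alpha)$ over an algebraically closed valued field $K\supset\bC$ with $\log|x_\alpha|=w_\alpha$ for all $\alpha$.
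\end{lemma}
\begin{proof}
A vanishing sum cannot have a unique largest term, which proves the ``if'' part. For finite $E$ the converse is the fundamental theorem of tropical geometry~\cite[\S3.2]{MS}. In general, exhaust $E$ by finite sets $E_j$. We obtain multiplicative seminorms $|\cdot|_j$ on $\bC[x_\alpha]_{\alpha\in E_j}$ that vanish on the elements of $I$ and satisfy $|x_\alpha|_j=e^{w_\alpha}$. For each polynomial $f$ the numbers $|f|_j$ are bounded. Their limit along a nonprincipal ultrafilter is a multiplicative non-archimedean seminorm vanishing on $I$. It induces an absolute value on the fraction field of the quotient by its kernel, and we let $K$ be a suitable extension of this field.
\end{proof}

The \textit{Bruhat--Tits tree} $\bT$ of a valued field $K$ is the real tree whose points are the closed discs of positive radius in $K$; see~\cite[Chapter 2]{BR} and~\cite{MSh}. We normalize the metric so that nested discs of radii $R\le R'$ are at distance $\frac12\log(R'/R)$. Points of $\bP^1(K)$ are ends of $\bT$. Let $o$ be the unit disc and $L$ the line joining $0$ to $\infty$. We use the following standard properties.

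\begin{enumerate}[label=(T\arabic*)]
\item The group $\PGL_2(K)$ acts on $\bT$ by isometries, and $\SL_2(K)$ is transitive on oriented segments of a given length. The directions at a point form a projective line over the residue field, on which the stabilizer of the point acts projectively.

\item For $0\ne v\in K^2$ and $g\in\SL_2(K)$, put $h_v(go)=\log\|g^{-1}v\|$, where $\|\cdot\|$ is the maximum norm. The function $h_v$ decreases with slope one along every ray to $[v]$, and
\[\log|\det(u,v)|=h_u(x)+h_v(x)\]
for all $x$ on the line joining $[u]$ to $[v]$. To check this, move $[u]$ and $[v]$ to $\infty$ and $0$.

\item The map $z\mapsto z+c$ fixes exactly the discs of radius at least $|c|$. The map $z\mapsto tz$ translates along $L$ if $|t|\ne1$. If $|t|=1$, it fixes the disc of radius $R$ about $z$ exactly when $|t-1||z|\le R$. Its fixed set is then the closed neighborhood of $L$ of radius $-\frac12\log|t-1|$.
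\end{enumerate}

The assumption on the residue characteristic has two consequences. The fixed set of $z\mapsto-z$ is exactly $L$. Also, if $|t|=1$, there are $m\ge1$ and $r\in[0,\infty]$ such that, for all $k\ne0$,
\begin{equation}\label{eq:powers}
|t^k-1|=1\ \text{ if } m\nmid k,\qquad |t^k-1|=e^{-2r}\ \text{ if } m\mid k.
\end{equation}
Here $m$ is the order of the residue of $t$. If that order is infinite, we take $m=1$ and $r=0$.

\section{Cluster algebras from orbifolds}\label{sec:cluster}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and $p\ge0$ interior orbifold points of order two. Mark $n$ points on the boundary, at least one on each component. We exclude the discs with $p=0$, $n\le3$ and with $p=n=1$. The group $\Gamma$ is a free product of $q$ copies of $\bZ$ and $p$ copies of $\bZ/2$, for some $q\ge0$, and $\chi=1-q-p/2$. It acts freely, with $n$ orbits, on the set $N$ of marked points of the universal cover.

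A \textit{curve} is a $\Gamma$-orbit of two-element subsets of $N$. Let $\wh D$ be the set of curves, and let $D\subset\wh D$ consist of the orbits whose members, viewed as chords of the universal cover, do not cross each other. These are the arcs and boundary segments of $\Sigma$. An arc ending at an orbifold point corresponds to a pair $\{a,\sigma a\}$ with $\sigma$ an involution.

Every curve $\alpha=\{a,b\}$ has a lambda length $\Delta_\alpha=\Delta_{a,b}$, a positive function on the decorated Teichm\"uller space of $\Sigma$. We use two results of~\cite{FT} and~\cite[\S5]{FST}, where our orbifold points are those of weight $1/2$. First, if $\Theta\subset D$ is a triangulation, boundary segments included, then the $\Delta_\alpha$ with $\alpha\in\Theta$ identify this space with $\bR_{>0}^\Theta$. Here $|\Theta|=3q+2p+2n-3$. Second, the $\Delta_\alpha$ with $\alpha\in D$ are the cluster and frozen variables of a cluster algebra $\cA$. For the disc with one orbifold point, $\cA$ is the algebra of type $\mathrm C_{n-1}$ studied in~\cite{Mak1}.

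Let $I\subset\bC[x_\alpha]_{\alpha\in D}$ and $\wh I\subset\bC[x_\alpha]_{\alpha\in\wh D}$ be the ideals of relations among the lambda lengths. We put $X=\Spec\cA$ and $\Trop X=\Trop I$. In finite type, $D=\wh D$ and $I=\wh I$.

A \textit{configuration} over a field $K$ of characteristic zero consists of $q$ matrices in $\SL_2(K)$, $p$ traceless matrices in $\SL_2(K)$, and $n$ vectors in $K^2$. Up to signs, this is the same as a homomorphism $\rho\colon\Gamma\to\PSL_2(K)$ that is nontrivial on involutions, together with an equivariant family $(\pm v_a)_{a\in N}$ of vectors. Configurations form an irreducible variety $V$ of dimension $3q+2p+2n$.

\begin{prop}\label{prop:config}
The ideals $I$ and $\wh I$ are defined over $\bQ$. For every configuration, the determinants $\det(v_a,v_b)$, taken with suitable signs, form a zero of both ideals. Every zero of either ideal with all coordinates in $K^*$ arises in this way from a configuration over $K$.
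\end{prop}
\begin{proof}
The holonomy and the horocycles of a decorated hyperbolic structure give a real configuration with $\Delta_{a,b}=|\det(v_a,v_b)|$, see~\cite{Pen,FG}. Lift a triangulation $\Theta$ to the universal cover and normalize so that $v_a=(1,0)$ and $v_b=(0,\Delta_{a,b})$ for one of its edges. All signs can be chosen continuously on $\bR_{>0}^\Theta$. Apply the identity
\[\det(v_a,v_b)\,v_c=\det(v_c,v_b)\,v_a+\det(v_a,v_c)\,v_b\]
triangle by triangle. It shows that the entries of all $v_c$, and hence of the matrices, are integer Laurent polynomials in the $\Delta_\alpha$, $\alpha\in\Theta$. In particular, the ideals are defined over $\bQ$. We obtain a morphism $\phi\colon\mathbb G_m^\Theta\to V$ that pulls back each $\det(v_a,v_b)$ to the Laurent expansion of $\pm\Delta_{a,b}$.

The map $\SL_2\times\mathbb G_m^\Theta\to V$, $(g,x)\mapsto g\phi(x)$, is injective, so it is dominant by the dimension count. The determinants are $\SL_2$-invariant, hence the relations among lambda lengths hold for the signed determinants on all of $V$. Finally, a zero $x$ with nonzero coordinates satisfies the Laurent expansions, so it comes from $\phi(x|_\Theta)$.
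\end{proof}

We say that a configuration over a valued field \textit{realizes} a point $w$ of $\bR^D$ or $\bR^{\wh D}$ if $w_{a,b}=\log|\det(v_a,v_b)|$ for all coordinates. By Lemma~\ref{lem:fund} and Proposition~\ref{prop:config}, $\Trop X$ and $\Trop\wh I$ consist of the points realized by configurations over valued fields containing $\bC$.

We will also use \textit{generic perturbations} of a configuration. Multiply the first $q$ matrices, and conjugate the other $p$, by elements of $\SL_2$ close to the identity, and add small vectors to the $n$ vectors. If the small parameters involved are algebraically independent over a field of definition of the configuration, the result is a generic point of $V$. Then $\det(v_a,v_b)\neq0$ for all $a\ne b$.

\section{Axial trees and the main theorem}

\subsection{Axial trees}

\begin{defn}
A \textit{phylogenetic $\Gamma$-tree} is a simplicial tree $T$, not necessarily locally finite, with an action of $\Gamma$ and an equivariant identification of its leaves with $N$. We require that there are finitely many orbits of edges, that no vertex has degree two, and that every edge lies on a path between two leaves. A \textit{weighting} $\ell$ is a $\Gamma$-invariant real function on the edges that is positive on non-leaf edges.
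\end{defn}

We call $(T,\ell)$ a \textit{weighted tree} and consider it up to isomorphism. Let $d_{T,\ell}(a,b)$ be the total weight of the path between the leaves $a$ and $b$. This defines a point $d_{T,\ell}\in\bR^{\wh D}$, whose projection to $\bR^D$ is denoted by $w(T,\ell)$. A finite weighted tree is determined by the distances between its leaves~\cite{Bun}. Applying this to finite subsets of $N$ shows that $d_{T,\ell}$ determines $(T,\ell)$.

Let $|T|$ be the complete metric tree in which a non-leaf edge $e$ has length $\ell(e)$ and each leaf edge is an infinite ray. Thus every $a\in N$ is an end of $|T|$. We write $\dist$ for the metric and $\Fix(\gamma)\subset|T|$ for the fixed set of $\gamma\in\Gamma$.

By the Kurosh theorem, the finite subgroups of $\Gamma$ have order at most two, and its infinite virtually cyclic subgroups are cyclic or dihedral. Call $\tau\in\Gamma$ \textit{primitive} if it generates a maximal infinite cyclic subgroup, and let $H_\tau$ be the normalizer of $\langle\tau\rangle$. Since $\Gamma$ is virtually free, $H_\tau$ is the unique maximal virtually cyclic subgroup containing any given $\tau^k$, $k\ne0$. It is its own normalizer, and its involutions conjugate $\tau$ to $\tau^{-1}$.

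\begin{defn}\label{def:axial}
A weighted tree is \textit{axial} if it has the following two properties.
\begin{enumerate}[label=(A\arabic*)]
\item For every involution $\sigma\in\Gamma$, the tree $\Fix(\sigma)$ has no branch points.
\item For every primitive $\tau$ with $\Fix(\tau)\ne\varnothing$, there are a segment $A\subset|T|$ (possibly a point), an integer $m\ge1$ and a real number $r\ge0$ such that, for $k\neq0$,
\[\Fix(\tau^k)=\begin{cases}A&\text{if } m\nmid k,\\ \{x\in|T|:\dist(x,A)\le r\}&\text{if } m\mid k,\end{cases}\]
and every involution in $H_\tau$ maps $A$ to itself, exchanging its endpoints.
\end{enumerate}
A tree is \textit{tame} if the endpoints of every edge with infinite stabilizer have virtually cyclic stabilizers.
\end{defn}

\begin{example}
Let $\Gamma=\{1,\sigma\}$. Then (A2) is vacuous. In an ASPT the set $\Fix(\sigma)$ lies on the axis of symmetry, so (A1) holds. Conversely, if $\Fix(\sigma)$ is a path, draw it on a line. The components of its complement are exchanged in pairs and can be drawn as mirror images. Thus the axial trees are the axially symmetric weighted phylogenetic trees of~\cite{Mak1}.
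\end{example}

\begin{theorem}\label{thm:criterion}
Let $\Sigma$ be arbitrary and let $(T,\ell)$ be tame. Then $d_{T,\ell}\in\Trop\wh I$ if and only if $(T,\ell)$ is axial. In that case $d_{T,\ell}$, and hence $w(T,\ell)$, is realized by a configuration over $K_{\Qab}$.
\end{theorem}

\subsection{The space of reduced trees}\label{sec:reduced}

If $\chi>0$, we declare every axial tree to be reduced. Suppose that $\chi=0$. The universal cover is a strip, on which $\Gamma$ acts by the powers of a translation $\tau$ and, in type $\tC$, by half-turns. The two boundary lines give a partition $N=N_+\sqcup N_-$, and the involutions exchange $N_+$ with $N_-$.

Let $G$ be the graph on $N$ whose edges are the pairs representing elements of $D$. Every point of $N_+$ is adjacent to every point of $N_-$. Two points of the same boundary line are adjacent if they are at most one period apart. In particular, each $a$ is adjacent to $\tau a$ and to some point of every $\langle\tau\rangle$-orbit.

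Let $(T,\ell)$ be axial. Its \textit{core} $Z\subset|T|$ is $\Fix(\tau)$ if this set is nonempty, and the translation axis of $\tau$ otherwise. A \textit{clade} is the set of leaves separated from $Z$ by a given point outside $Z$. A \textit{period} of a clade is an integer $k\ne0$ such that some $a$ is joined to $\tau^ka$ by a path of $G$ inside the clade.

We call $T$ \textit{resonant} if it has an infinite clade. This happens exactly when $\tau$ has a fixed point and (A2) holds with $m\ge2$ and $r>0$. In that case $Z=A$, and the stabilizer in $\langle\tau\rangle$ of every infinite clade is $\langle\tau^m\rangle$.

\begin{defn}
A non-resonant axial tree is \textit{reduced} if every clade is connected in $G$. A resonant axial tree is \textit{reduced} if
\begin{enumerate}[label=(\roman*)]
\item every clade is connected in the graph obtained from $G$ by adding all edges $\{a,\tau^ma\}$,
\item the greatest common divisor of the periods of all clades is $m$,
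\item some minimal infinite clade has a period.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:reduction}
Let $\chi=0$. For every axial tree $(T,\ell)$ there is a unique reduced axial tree $(T',\ell')$ with $w(T',\ell')=w(T,\ell)$.
\end{lemma}

The proof is purely combinatorial and is given in Section~\ref{sec:reductionproof}. We can now state the main result.

\begin{theorem}\label{thm:main}
If $\chi\ge0$, then $(T,\ell)\mapsto w(T,\ell)$ is a bijection from the set of reduced axial trees onto $\Trop X$.
\end{theorem}

Thus $\Trop X$ is the disjoint union of the sets $C_T=\{w(T,\ell):(T,\ell)\text{ is axial}\}$ over the reduced combinatorial types $T$. If $\chi>0$, or if $\tau$ has no fixed point, all weightings are allowed, and $C_T$ is the product of $\bR^n$ with a relatively open simplicial cone. Otherwise, (A2) requires the points where paths to the leaves exit $\Fix(\tau^m)$ to be equidistant from $A$. This is a linear condition once we specify the cells of the finite tree $\Fix(\tau)$ that contain the endpoints of $A$. So $C_T$ is a finite union of finite-dimensional relatively open polyhedral cones, and it is a single cone if $T$ is resonant.

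The theorem also determines the usual finite-dimensional tropicalization for any finite set of cluster and frozen variables, for instance a generating set of $\cA$.

\begin{cor}
Let $\chi\ge0$ and let $E\subset D$ be finite. The tropicalization of $I_E=I\cap\bC[x_\alpha]_{\alpha\in E}$ consists of the points $w(T,\ell)|_E$ with $(T,\ell)$ reduced and axial.
\end{cor}
\begin{proof}
Tropicalization commutes with monomial maps~\cite[Corollary 3.2.13]{MS}, so $\Trop I_{E'}\to\Trop I_E$ is onto for every finite $E'\supset E$. Adding one coordinate at a time shows that $\Trop X\to\Trop I_E$ is onto.
\end{proof}

\begin{example}\label{ex:kronecker}
The annulus with $n=2$ gives the Kronecker cluster algebra. Its cluster variables $x_k=\Delta_{a,\tau^kb}$, where $a\in N_+$ and $b\in N_-$, satisfy $x_{k-1}x_{k+1}=x_k^2+y_1y_2$. Use the two leaf weights to make the coordinates of the frozen variables $y_1,y_2$ zero. Define $g_j\in\bR^\bZ$ by $(g_j)_k=|k-j|-1$, and let $e_S$ be the indicator vector of $S\subset\bZ$. This slice of $\Trop X$ is the union of the ray spanned by $e_\bZ$ and the cones spanned by
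\[\{g_j,\,g_{j+1}\},\qquad\{g_j,\,-e_{\{j\}}\},\qquad\{-e_{\{j\}},\,-e_{j+m\bZ}\}\qquad(j\in\bZ,\ m\ge2).\]
Interior points of the first two families come from trees on which $\tau$ is a translation, and those of the third from resonant trees. On the ray, $\tau$ fixes an edge separating $N_+$ from $N_-$.
\end{example}

\section{Proof of the main theorem}

\subsection{Embeddings and the realizability criterion}

An \textit{embedding of $(T,\ell)$ over $K$} is an isometric embedding $|T|\to\bT$ that sends the ends $a\in N$ to points of $\bP^1(K)$ and is equivariant for a homomorphism $\rho\colon\Gamma\to\PSL_2(K)$. Such a $\rho$ is injective, since $\Gamma$ acts freely on $N$.

\begin{lemma}\label{lem:dictionary}
The point $d_{T,\ell}$ is realized by a configuration over $K$ if and only if $(T,\ell)$ has an embedding over $K$.
\end{lemma}
\begin{proof}
Given an embedding, let $x_a\in\bT$ be the initial point of the ray corresponding to the leaf edge $e_a$ at $a$. Choose vectors $\pm v_a$ representing the ends equivariantly and so that
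\begin{equation}\label{eq:leafweight}
h_{v_a}(x_a)=\ell(e_a).
\end{equation}
By (T2), $\log|\det(v_a,v_b)|=\ell(e_a)+\dist(x_a,x_b)+\ell(e_b)=d_{T,\ell}(a,b)$.

Conversely, let a configuration realize $d_{T,\ell}$, and let $N'\subset N$ be finite with $|N'|\ge3$. Give the subtree of $\bT$ spanned by the $[v_a]$, $a\in N'$, the leaf weights~\eqref{eq:leafweight}. It has the same leaf distances as the subtree of $T$ spanned by $N'$, so there is a unique isometry between them matching the ends. By uniqueness, these isometries combine to an equivariant embedding of $|T|$.
\end{proof}

Let $T$ be tame. Subdivide at its midpoint every edge that is inverted by an element of $\Gamma$; this preserves tameness. A \textit{block} is a connected component of the subgraph formed by all non-leaf vertices and all edges with infinite stabilizer. For primitive $\tau$, put $B_\tau=\bigcup_{k\ne0}\Fix(\tau^k)$.

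\begin{lemma}\label{lem:blocks}
The blocks containing an edge are exactly the sets $B_\tau$ containing more than one point. Such a block is bounded, its stabilizer is $H_\tau$, and $H_\tau$ fixes one of its points.
\end{lemma}
\begin{proof}
Let $B$ be a block containing an edge. Its vertex stabilizers are infinite and virtually cyclic, and those of adjacent vertices have infinite intersection. Hence all of them are subgroups of finite index in a single $H_\tau$, and $B\subset B_\tau$. The set $B_\tau$ is the increasing union of the trees $\Fix(\tau^{k!})$. It is therefore connected, and its edges have infinite stabilizers, so $B=B_\tau$. Conversely, if $B_\tau$ has more than one point, it contains an edge, and we apply this argument to the block of that edge.

The group $H_\tau$ preserves $B_\tau$. An element preserving $B$ normalizes $H_\tau$ and so lies in it. Since $H_\tau$ has a finite orbit in $B$, it fixes a point. Distinct translates of $B$ are disjoint, so $H_\tau$ has finitely many orbits of edges in $B$. Hence $B$ is bounded.
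\end{proof}

\begin{lemma}\label{lem:embedding}
Every tame axial tree has an embedding over $K_{\Qab}$.
\end{lemma}

We postpone the construction to Section~\ref{sec:embeddingproof}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemmas~\ref{lem:dictionary} and~\ref{lem:embedding} give the ``if'' part and the last claim. Suppose that $d_{T,\ell}\in\Trop\wh I$. By Lemma~\ref{lem:dictionary}, we may view $|T|$ as a closed subtree of $\bT$ for an algebraically closed field $K$. Every involution acts as a conjugate of $z\mapsto-z$, whose fixed set is a line. This proves (A1).

Let $\tau$ be primitive with $\Fix(\tau)\neq\varnothing$. By Lemma~\ref{lem:blocks}, $B_\tau$ is bounded. After conjugation, $\rho(\tau)$ has one of two forms.

Suppose that it is $z\mapsto tz$. Then $|t|=1$ and $t$ is not a root of unity. Take $m$ and $r<\infty$ from~\eqref{eq:powers}. The involutions of $H_\tau$ invert $\tau$, so they exchange $0$ and $\infty$. If $L$ meets $|T|$, then $A=L\cap|T|\subset B_\tau$ is a segment and $\dist(x,L)=\dist(x,A)$ on $|T|$. Thus (A2) follows from (T3). Otherwise, let $A$ be the point of $|T|$ nearest to $L$, at distance $s>0$. It is fixed by $H_\tau$, and $\dist(x,L)=s+\dist(x,A)$ on $|T|$. As $\tau$ fixes $A$, we have $m=1$ and $r\ge s$. So (A2) holds with radius $r-s$.

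Suppose that $\rho(\tau)$ is $z\mapsto z+c$. By (T3), all nontrivial powers of $\tau$ have the same fixed set. The ray from a fixed point to $\infty$ is fixed and $B_\tau$ is bounded, so this ray leaves $|T|$ at some point $A$. Every ray from $|T|$ to $\infty$ leaves $|T|$ at the same point. Hence the radius of a disc $x\in|T|$ is a decreasing function of $\dist(x,A)$, and $\Fix(\tau)$ is a closed ball about $A$. The group $H_\tau$ fixes $\infty$, and therefore $A$. So (A2) holds with $m=1$.
\end{proof}

\subsection{Finite and affine types}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Gamma$ is virtually cyclic, so all trees are tame. By Theorem~\ref{thm:criterion}, the map takes values in $\Trop X$. It is injective by Lemma~\ref{lem:reduction} if $\chi=0$, and because $D=\wh D$ if $\chi>0$.

Let $w\in\Trop X$ be realized by a configuration over an algebraically closed field $K$. We will arrange that the points $[v_a]$ are distinct and that the union $Y\subset\bT$ of the lines joining them is $|T|$ for a phylogenetic $\Gamma$-tree $T$. With the leaf weights~\eqref{eq:leafweight}, the configuration then realizes $d_{T,\ell}$. So $(T,\ell)$ is axial and $w=w(T,\ell)$, and if $\chi=0$ we apply Lemma~\ref{lem:reduction} to make the tree reduced. For $\chi>0$ there is nothing to arrange, since $N$ is finite and $D=\wh D$.

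Let $\chi=0$, let $M\in\SL_2(K)$ represent $\rho(\tau)$, and let $\theta=\mu+\mu^{-1}$ be its trace. Up to sign, the determinants of all curves are the terms of finitely many sequences
\[f_k=\det(v_a,M^kv_b),\qquad f_{k+1}+f_{k-1}=\theta f_k\qquad(k\in\bZ).\]

\textit{Step 1: if $|\theta|\le1$, then $|f_k|$ takes finitely many values.} In this case $M$ fixes a point of $\bT$, which we move to $o$. Then $M$ preserves the norm and the ultrametric
\[\delta(u,v)=\frac{|\det(u,v)|}{\|u\|\,\|v\|}\]
on $\bP^1(K)$. We have $\det(v,M^kv)=c_k\det(v,Mv)$, where $c_k=(\mu^k-\mu^{-k})/(\mu-\mu^{-1})$, or $c_k=\pm k$ if $\mu=\pm1$. By~\eqref{eq:powers} with $t=\mu^2$, the number $\delta(v_b,M^kv_b)$ takes at most two values for $k\ne0$. If $\delta(v_a,M^kv_b)>\delta(v_a,M^jv_b)$, then the left side equals $\delta(v_b,M^{k-j}v_b)$ by the ultrametric inequality. Hence $|f_k|$ takes at most three values.

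\textit{Step 2: a sufficiently small perturbation preserves all nonzero values $|f_k|$.} If $|\theta|\le1$, each $f_k$ is a combination of $f_0$ and $f_1$ whose coefficients are integer polynomials in $\theta$. A small perturbation therefore changes all $f_k$ by a uniformly small amount, and Step~1 applies.

Let $|\theta|>1$. No $v_a$ is an eigenvector of $M$, because $\{a,\tau a\}$ belongs to $D$. Thus $f_k=c_+\mu^k+c_-\mu^{-k}$ with $c_+c_-\ne0$, and $|f_{\pm(j+1)}|>|f_{\pm j}|>0$ for some $j>0$. By the recurrence, these inequalities imply $|f_{\pm(k+1)}|=|\theta||f_{\pm k}|$ for all $k>j$. So it is enough to preserve $|\theta|$ and the finitely many nonzero $|f_k|$ with $|k|\le j+1$.

Enlarging $K$ and taking a small generic perturbation, we may now assume that all $[v_a]$ are distinct, without changing $w$.

\textit{Step 3: $Y$ is simplicial with finitely many orbits of edges.} If $|\theta|>1$, then $Y$ consists of the translation axis of $M$ and the rays from it to the $[v_a]$. These rays form finitely many $\langle\tau\rangle$-orbits, so only finitely many start in a bounded part of the axis, and the claim follows. If $|\theta|\le1$, then $M$ fixes a point of the invariant tree $Y$, which we move to $o$. Now $Y$ is the union of finitely many orbits of rays from $o$. By (T2), the rays to $[v_a]$ and $[v_b]$ separate at distance $-\frac12\log\delta(v_a,v_b)$. These distances take finitely many values by Step~1, so each ray has finitely many branch points.
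\end{proof}

\section{Fields of realization}

By Proposition~\ref{prop:config}, a point of $\Trop X$ is realizable over $\Bbbk$ if and only if it is realized by a configuration over $K_\Bbbk$.

\begin{theorem}\label{thm:fields}
\hfill
\begin{enumerate}[label=(\alph*)]
\item If $\chi\ge0$, then every point of $\Trop X$ is realizable over $\Qab$.
\item Fix an orbifold with $\chi<0$ and a number field $F\subset\bC$ containing $\mathrm i$. If some boundary component has sufficiently many marked points, there is a $w\in\Trop X$ that is realizable over a field $\Bbbk\subset\bC$ if and only if $F$ embeds into $\Bbbk$.
\end{enumerate}
\end{theorem}

If $F\not\subset\Qab$, the point in (b) is not given by any tame axial tree, by Theorem~\ref{thm:criterion}.

\begin{proof}
Part (a) follows from Theorems~\ref{thm:criterion} and~\ref{thm:main}.

For (b), write $F=\bQ(t)$ with $t$ a square in $F$. If $F=\bQ(\xi)$, then $t=(\xi+j)^2$ works for all but finitely many $j\in\bZ$. Let $f\in\bZ[y]$ be an irreducible polynomial vanishing at $t$. There are a homomorphism $\rho_0\colon\Gamma\to\PSL_2(F)$, nontrivial on involutions, and elements $\alpha,\beta\in\Gamma$ with
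\[\rho_0(\alpha)(z)=tz,\qquad\rho_0(\beta)(z)=1-z.\]
Indeed, if $q\ge1$, take for $\alpha$ a generator of an infinite free factor and for $\beta$ a generator of another factor. If $q=0$, then $p\ge3$, and we send three generators to $t/z$, $1/z$ and $1-z$. In both cases the remaining generators are sent to $1/z$.

For any $y\ne0$, if $\alpha$ acts as $yz$ and $\beta$ as $1-z$, then $\alpha^j(\alpha\beta\alpha^{-1}\beta)\alpha^{-j}$ acts as translation by $y^j(y-1)$. Hence there is a word $\omega$ in $\alpha$ and $\beta$ that acts as translation by $(y-1)f(y)$ for every $y\ne0$. In particular, $\rho_0(\omega)=1$.

Choose a finite generating set $\mathcal G$ of $\Gamma$ represented by simple loops based in a boundary interval $J$, and write $\alpha,\beta,\omega$ as words in $\mathcal G^{\pm1}$. Let $P\subset\bP^1(F)$ be the finite set of all points visited when these words are applied to $0$, $1$ and $\infty$, letter by letter, via $\rho_0$. Place marked points $a_z$ and $b_z$, $z\in P$, on $J$, with all $a_z$ to the left of all $b_z$. We identify them with their lifts to one lift of $J$.

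The two ends of a simple loop can be moved apart along $J$ without creating a crossing. So, after replacing some generators by their inverses, all pairs $\{a_z,\gamma b_{z'}\}$ with $\gamma\in\mathcal G\cup\{1\}$ represent elements of $D$. The pairs $\{a_z,a_{z'}\}$ do as well.

Form a configuration over $F$ from $\rho_0$ by assigning to $a_z$ and $b_z$ a vector representing $z$, and arbitrary vectors to the other marked points. Take a generic perturbation with parameters in $\eps F[[\eps]]$, and let $w$ be the point it realizes. Then $w$ is realizable over every field into which $F$ embeds. For $\gamma\in\mathcal G\cup\{1\}$ we have
\begin{equation}\label{eq:pattern}
w_{a_z,a_{z'}}=0\quad(z\ne z'),\qquad
w_{a_z,\gamma b_{z'}}\ \begin{cases}<0&\text{if } z=\rho_0(\gamma)z',\\=0&\text{otherwise.}\end{cases}
\end{equation}

Conversely, let $(\rho,v)$ realize $w$ over $K_\Bbbk$, and let $\mathcal O$ be the valuation ring. Acting by $\SL_2(K_\Bbbk)$, assume that $v_{a_0},v_{a_\infty}$ form a basis of $\mathcal O^2$. Then
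\[\|u\|=\max\bigl(|\det(v_{a_0},u)|,\,|\det(v_{a_\infty},u)|\bigr)\]
for every vector $u$. By~\eqref{eq:pattern}, all $v_{a_z}$ and $\rho(\gamma)v_{b_z}$ with $\gamma\in\mathcal G\cup\{1\}$ have norm one. Moreover, $v_{a_z}$ and $v_{b_z}$ reduce to the same point $\psi(z)\in\bP^1(\Bbbk)$, and $\psi$ is injective. In particular, $v_{b_0},v_{b_\infty}$ form a basis of $\mathcal O^2$. Therefore $\rho$ takes values in $\PSL_2(\mathcal O)$ and has a reduction $\bar\rho$.

By~\eqref{eq:pattern}, $\bar\rho(\gamma)\psi(z')=\psi(z)$ whenever $\gamma\in\mathcal G$ and $z,z'\in P$ satisfy $z=\rho_0(\gamma)z'$. By the choice of $P$,
\[\bar\rho(\gamma)\psi(z)=\psi(\rho_0(\gamma)z)\qquad\text{for }\gamma\in\{\alpha,\beta,\omega\},\ z\in\{0,1,\infty\}.\]
Choose the coordinate on $\bP^1(\Bbbk)$ in which $\psi$ fixes $0$, $1$ and $\infty$. Then $\bar\rho(\alpha)$ is multiplication by $y=\psi(t)\in\Bbbk\setminus\{0,1\}$, and $\bar\rho(\beta)$ is $z\mapsto1-z$. Hence $\bar\rho(\omega)$ is translation by $(y-1)f(y)$. It fixes $0$, so $f(y)=0$ and $F$ embeds into $\Bbbk$.
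\end{proof}

\section{Proof of Lemma~\ref{lem:reduction}}\label{sec:reductionproof}

We use the notation of Subsection~\ref{sec:reduced} and put $d=d_{T,\ell}$ and $w=w(T,\ell)$. For $a\in N$, let $\pi(a)$ be the point of $Z$ nearest to the leaf $a$, and let $\eta(a)$ be the weight of the path from $\pi(a)$ to $a$. Let $u(a,b)\ge0$ be the length of the overlap of the rays from $Z$ to $a$ and to $b$. Then
\begin{equation}\label{eq:decomposition}
d(a,b)=\eta(a)+\eta(b)+\dist(\pi(a),\pi(b))-2u(a,b).
\end{equation}
The function $u$ takes finitely many values. The clades are the classes of the equivalence relations $u\ge s$ for $s>0$, where $u(a,a)=\infty$. For $k\neq0$, we have $u(a,\tau^ka)=r$ if $T$ is resonant and $m\mid k$, and $u(a,\tau^ka)=0$ otherwise.

\begin{lemma}\label{lem:visible}
The point $w$ determines $\eta$, all distances $\dist(\pi(a),\pi(b))$, and the values of $u$ on the edges of $G$.
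\end{lemma}
\begin{proof}
The translation length of $\tau$ is $\lambda=\lim_{k\to\infty}d(a,\tau^kb)/k$, where $a\in N_+$ and $b\in N_-$. Next, $d(a,\tau a)=2\eta(a)+\lambda$ determines $\eta$. At most one of the last two terms of~\eqref{eq:decomposition} is nonzero, so both are determined on the edges of $G$.

It remains to find $\dist(\pi(a),\pi(b))$ for $a$ and $b$ on the same boundary line. If $\lambda=0$, then $\pi(b)=\pi(\tau^kb)$ for all $k$, and some $\tau^kb$ is adjacent to $a$. If $\lambda>0$, then $Z$ is a line. Choose $c$ on the other boundary line with $\pi(c)$ outside the segment $[\pi(a),\pi(b)]$. The required distance is $|\dist(\pi(a),\pi(c))-\dist(\pi(b),\pi(c))|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For $s>0$, let $G_s$ be the spanning subgraph of $G$ formed by the edges with $u\ge s$. Let $\Pi_s$ be the set of $k\ne0$ such that $G_s$ joins some $a$ to $\tau^ka$. Thus $\Pi_s$ consists of the periods of the classes of $u\ge s$. If some $\Pi_s$ is nonempty, put
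\[m'=\gcd\bigcup_s\Pi_s,\qquad r'=\max\{s:\Pi_s\ne\varnothing\},\]
and otherwise put $r'=0$. Let $G'_s$ be $G_s$ together with all edges $\{a,\tau^{m'}a\}$ if $s\le r'$, and let $G'_s=G_s$ if $s>r'$. By Lemma~\ref{lem:visible}, these $\Gamma$-invariant graphs depend only on $w$.

\textit{Uniqueness.} Let $T$ be reduced. If it is not resonant, then $r'=0$. If it is resonant, its minimal infinite clades are the classes of $u\ge r$, so conditions (ii) and (iii) give $m'=m$ and $r'=r$. In both cases the connectivity condition says that the classes of $u\ge s$ are the components of $G'_s$. Hence $w$ determines $u$. By~\eqref{eq:decomposition} it determines $d$, and so $(T,\ell)$.

\textit{Existence.} Let $(T,\ell)$ be any axial tree. Let $u'(a,b)$ be the largest $s$ for which $a$ and $b$ lie in one component of $G'_s$, or $0$ if there is no such $s$. If $r'>0$, then $T$ is resonant, $m\mid m'$ and $r'\le r$. So in all cases $u'\le u$, with equality on the edges of $G$.

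Attach a ray to $Z$ at $\pi(a)$ for each $a\in N$, and glue the rays of $a$ and $b$ along initial segments of length $u'(a,b)$. The function $u'$ is invariant and takes finitely many values, so the result is $|T'|$ for a phylogenetic $\Gamma$-tree $T'$. Choose its leaf weights so that $\eta$ is unchanged. By~\eqref{eq:decomposition}, $w(T',\ell')=w$. The points of $|T'|$ at distance $s>0$ from $Z$ correspond to the components of $G'_s$.

We check (A2). For $s>r'$, no nontrivial power of $\tau$ preserves a component of $G'_s$. For $s\le r'$, every component is preserved by $\tau^{m'}$. Conversely, consider a path in $G'_s$ from $a$ to $\tau^ka$. Deleting the added edges and translating the remaining pieces by powers of $\tau^{m'}$ gives a walk in $G_s$ from $a$ to some $\tau^{k+jm'}a$. Hence $m'\mid k$. If $T$ is resonant, $T'$ therefore satisfies (A2) with the segment $Z$, the radius $r'$ and, when $r'>0$, the integer $m'$. If $T$ is not resonant and $\tau$ has a fixed point, then all $\pi(a)$ lie at distance $r$ from $A$, and $T'$ satisfies (A2) with the same data as $T$. If $\tau$ has no fixed point, (A2) is vacuous.

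For (A1), consider the equivariant folding map $|T'|\to|T|$. Let an involution $\sigma$ fix a point at distance $s>0$ from $Z$. The corresponding component of $G'_s$ meets both $N_+$ and $N_-$. So does the class of $u\ge s$ containing it. That class is then connected in $G_s$, and hence equals the component. It follows that the folding map is injective on the fixed set of $\sigma$, which therefore has no branch points.

Finally, $T'$ has the same graphs $G_s$ as $T$, so it is reduced by construction.
\end{proof}

\section{Proof of Lemma~\ref{lem:embedding}}\label{sec:embeddingproof}

Let $K=K_{\Qab}$ and let $(T,\ell)$ be tame and axial. We embed each block together with its incident edges, and then glue. Since $\mathrm i\in K$, every involution of $\PSL_2(K)$ is conjugate in that group to $z\mapsto-z$. Its fixed set in $\bT$ is a line, which we call its \textit{mirror}.

We make two observations about group actions. First, let a group $H$ act on sets $P$ and $P'$, with finitely many orbits on $P$. There is an equivariant injection $P\to P'$ provided that each stabilizer $S$ of a point of $P$ satisfies one of the following:
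\begin{enumerate}[label=(\Roman*)]
\item $P'$ has infinitely many orbits isomorphic to $H/S$;
\item the number of points with stabilizer exactly $S$ is finite in $P$ and at least as large in $P'$.
\end{enumerate}
Indeed, all orbits isomorphic to $H/S$ contain the same number of points with stabilizer $S$.

Second, if $F\subset\Qab$ is a number field, every subgroup of $\PGL_2(F)$ has infinitely many free orbits on $\bP^1(\Qab)$. This is because the degree of a point over $F$ is constant on orbits, and points of degree greater than two have trivial stabilizer.

\begin{lemma}\label{lem:local}
Let $B$ be a block with stabilizer $H$, and let $B^+\subset|T|$ be the union of $B$ with all incident edges and rays. There are an injective homomorphism $H\to\PSL_2(K)$ and an equivariant isometric embedding $B^+\to\bT$ under which all rays end in $\bP^1(K)$.
\end{lemma}
\begin{proof}
\textit{Case 1: $B$ is a vertex.} The group $\PSL_2(\bZ)=\bZ/2*\bZ/3$ contains a free product of countably many groups of order two. Hence it contains a copy of $\Gamma$, and so of $H$. Send $B$ to $o$.

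The edges at $B$ form finitely many $H$-orbits, with stabilizers of order at most two. The directions at $o$ form $\bP^1(\Qab)$, and the trivial subgroup satisfies (I). An involution $\sigma\in H$ fixes exactly two directions at $o$. They are non-real points of $\bP^1(\bQ(\mathrm i))$, so their stabilizers in $H$ are finite and thus equal $\langle\sigma\rangle$. By (A1), $\sigma$ fixes at most two edges at $B$, which gives (II). We obtain an equivariant injection from edges to directions.

Send one edge from each orbit to a segment of the same length in its direction, or to a ray ending in $\bP^1(K)$ if it is a leaf edge. If the edge is fixed by an involution, choose the segment inside the mirror. The map then extends equivariantly.

\textit{Case 2: $B$ contains an edge.} By Lemma~\ref{lem:blocks}, $B=B_\tau$ and $H=H_\tau$. With $A,m,r$ as in (A2), $B$ is the closed $r$-neighborhood of $A$. Let $\zeta$ be a primitive $m$th root of unity and put
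\[t=4\ \text{ if } r=0,\qquad t=\zeta(1+\eps^{2r})\ \text{ if } r>0.\]
This is a square in $K$ and not a root of unity. Let $\tau$ act by $z\mapsto tz$ and, if $H$ is dihedral, let one of its involutions act by $z\mapsto1/z$. By (T3) and~\eqref{eq:powers}, the fixed sets of the $\tau^k$ in $\bT$ are given by the formula in (A2), with $L$ in place of $A$. All involutions of $H$ reflect $L$ in $o$.

Embed $A$ into $L$ with its midpoint at $o$. This map is equivariant and preserves stabilizers in $H$. Regard the endpoints and the midpoint of $A$ as vertices, and extend the map outward, one orbit of vertices at a time.

Suppose that a vertex $x\in B$ at distance $s$ from $A$ has been sent to a point $x'$ at distance $s$ from $L$, with the same stabilizer $H_x$. Call a direction \textit{outward} if the distance from $A$, respectively $L$, increases along it. At both $x$ and $x'$, the stabilizer in $\langle\tau\rangle$ of every outward direction is
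\[C=\langle\tau^m\rangle\ \text{ if } s<r,\qquad C=1\ \text{ if } s=r.\]
Its stabilizer in $H_x$ is therefore $C$ or $\langle C,\sigma\rangle$ for an involution $\sigma\in H_x$.

An involution fixes only two directions at $x'$, so the kernel of the action of $H_x$ on these directions is $C$. The group $H_x$ is finitely generated, so its image in $\PGL_2(\Qab)$ is defined over a number field. Thus $C$ satisfies (I).

The outward directions with stabilizer $\langle C,\sigma\rangle$ are exactly those fixed by $\sigma$. If $s=0$, there are two of them at $x'$, because $\sigma$ exchanges the two directions along $L$. By (A1) there are at most two at $x$. If $s>0$, then $\sigma$ fixes the inward direction at both points. So there is exactly one at $x'$ and at most one at $x$. This gives (II).

We can now assign distinct outward directions at $x'$ to the outward edges at $x$, equivariantly. Choose the image of one edge $e$ from each orbit as in Case~1, using the mirror of $\sigma$ if the stabilizer of $e$ is $\langle C,\sigma\rangle$. The group $C$ fixes the image pointwise: if $C\neq1$, then $e\subset B$, so the image stays within distance $r$ of $L$. Hence the map extends equivariantly. An element of $H$ fixing the outer endpoint of the image fixes its path to $L$, and therefore the assigned direction. So this endpoint has the same stabilizer as the outer endpoint of $e$, and the induction continues.

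The resulting map of trees is locally injective and isometric on edges. It is therefore an isometric embedding.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Let an edge $e$ join distinct blocks $B$ and $B'$. Its stabilizer $\Gamma_e$ has order at most two. Suppose that $(\rho_B,\iota_B)$ and $(\rho_{B'},\iota_{B'})$ are homomorphisms and embeddings as in Lemma~\ref{lem:local}. There is a $g\in\PSL_2(K)$ such that
\begin{equation}\label{eq:matching}
g\iota_{B'}=\iota_B\ \text{ on } e,\qquad g\rho_{B'}g^{-1}=\rho_B\ \text{ on }\Gamma_e.
\end{equation}
If $\Gamma_e=1$, this follows from (T1). Otherwise, conjugate both images of the involution to $z\mapsto-z$, so that both images of $e$ lie in $L$. The centralizer of this involution contains $z\mapsto-1/z$ and all maps $z\mapsto c^2z$. It is therefore transitive on oriented segments of a given length in $L$.

Deleting the leaves and collapsing the blocks gives a tree on which $\Gamma$ acts without inversions and with finite quotient. Lift a spanning tree of the quotient, and apply Lemma~\ref{lem:local} to the lifted blocks. Using~\eqref{eq:matching}, modify their embeddings and homomorphisms successively so that they agree along the lifted edges. Each remaining edge of the quotient lifts to an edge $e$ from a lifted block $B$ to a translate $\gamma B'$ of a lifted block. Apply~\eqref{eq:matching} to $\iota_B$ and $\iota_{B'}\circ\gamma^{-1}$, and define $\rho(\gamma)$ to be the resulting element $g$.

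The second equation in~\eqref{eq:matching} gives exactly the relations in the Bass--Serre presentation of $\Gamma$, see~\cite[\S I.5]{Ser}. Hence these elements and the $\rho_B$ define a homomorphism $\rho\colon\Gamma\to\PSL_2(K)$. By the first equation, the formula $\iota(\gamma x)=\rho(\gamma)\iota_B(x)$, for $\gamma\in\Gamma$ and $x\in B^+$ with $B$ a lifted block, defines an equivariant map $\iota\colon|T|\to\bT$. It is isometric on edges and injective on the star of every vertex. Thus it is an embedding of $(T,\ell)$ over $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M.~Baker, R.~Rumely, \textit{Potential Theory and Dynamics on the Berkovich Projective Line}, Math. Surveys Monogr. 159, AMS, 2010.

\bibitem{Bos} L.~Bossinger, \textit{Tropical totally positive cluster varieties}, arXiv:2208.01723.

\bibitem{Bun} P.~Buneman, \textit{A note on the metric properties of trees}, J. Combin. Theory Ser. B 17 (1974), 48--50.

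\bibitem{CM} S.~Cox, I.~Makhlin, \textit{Tropicalizing binary geometries}, arXiv:2410.13652.

\bibitem{FST} A.~Felikson, M.~Shapiro, P.~Tumarkin, \textit{Cluster algebras and triangulated orbifolds}, Adv. Math. 231 (2012), 2953--3002.

\bibitem{FG} V.~Fock, A.~Goncharov, \textit{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem{FT} S.~Fomin, D.~Thurston, \textit{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).

\bibitem{Her} F.~Herrlich, \textit{Endlich erzeugbare $p$-adische diskontinuierliche Gruppen}, Arch. Math. 35 (1980), 505--515.

\bibitem{Kat} F.~Kato, \textit{Graph theoretic construction of discrete groups over $p$-adic fields}, arXiv:math/0006080.

\bibitem{MS} D.~Maclagan, B.~Sturmfels, \textit{Introduction to Tropical Geometry}, Grad. Stud. Math. 161, AMS, 2015.

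\bibitem{Mac} S.~MacLane, \textit{Some interpretations of abstract linear dependence in terms of projective geometry}, Amer. J. Math. 58 (1936), 236--240.

\bibitem{Mak1} I.~Makhlin, \textit{Tropical cluster varieties of type C}, arXiv:2508.02941.

\bibitem{Mak2} I.~Makhlin, \textit{Tropical cluster varieties, phylogenetic trees, and generalized associahedra}, arXiv:2602.14957.

\bibitem{Man} C.~Manon, \textit{Toric geometry of $SL_2(\bC)$ free group character varieties from outer space}, arXiv:1410.0072.

\bibitem{MSh} J.~Morgan, P.~Shalen, \textit{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984), 401--476.

\bibitem{Pen} R.~Penner, \textit{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{Ser} J.-P.~Serre, \textit{Trees}, Springer, 1980.

\bibitem{SS} D.~Speyer, B.~Sturmfels, \textit{The tropical Grassmannian}, Adv. Geom. 4 (2004), 389--411.

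\bibitem{SW} D.~Speyer, L.~Williams, \textit{The tropical totally positive Grassmannian}, J. Algebraic Combin. 22 (2005), 189--210.

\end{thebibliography}

\end{document}
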